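# Non-rational fibres of del Pezzo fibrations: a proof by one substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loginov related del Pezzo fibrations with at worst nodes and a non-rational central fibre to smooth del Pezzo fibrations with a cyclic group action. We show that his correspondence is the substitution $t=s^n$, $u=v/s$ in the anticanonical ring. This gives a single proof for all degrees and both directions, with no birational geometry of threefolds. It also shows that the nodal case of degree one in his list does not occur.

## 1. Introduction

### Definitions

Let $R$ be the local ring of a smooth complex curve at a point, and fix a uniformizer $t$. The proof works equally well for $R=\mathbb C\{t\}$.

A *del Pezzo fibration* is a flat projective morphism $X\to\operatorname{Spec}R$ with connected two-dimensional fibres such that $X$ is terminal and $\mathbb Q$-factorial, $-K_X$ is ample, and $\rho(X/R)=1$. Its *degree* $d$ is the degree of the generic fibre $X_\eta$. We write $F$ for the central fibre. A *node* is an ordinary double point, that is, a hypersurface singularity with nondegenerate quadratic part.

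For $n\ge2$ put $R'=R[s]/(s^n-t)$, and let $G=\mu_n$ act by $s\mapsto\zeta s$. A *$G$-del Pezzo fibration* $V\to\operatorname{Spec}R'$ is an equivariant morphism defined in the same way, except that $V$ is required to be $G\mathbb Q$-factorial with $\rho^G(V/R')=1$. Consider the following condition.

> $(*)$ The central fibre $E$ of $V$ is smooth, $G$ fixes an elliptic curve $C\subset E$ pointwise, and $G$ acts trivially on $\mathbb P(N_{C/V})$.

Prescribing the action on the base loses nothing. A faithful action satisfying $(*)$ acts on $N_{C/V}$ by a faithful character, so it is faithful both on the base and on $E$.

A fibration satisfying $(*)$ has

- *type I* if $E$ is $G$-minimal, meaning $\rho^G(E)=1$, and $C$ is the whole fixed locus of $G$;
- *type II* if $n$ is even, $\rho^{\mu_2}(E)=2$, and $C$ is the one-dimensional part of the fixed locus of $G$.

These are the conditions in [L, Theorems 2.4 and 3.4]. Throughout, we follow the numbering and wording of the arXiv version of [L].

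**Theorem.** *Up to isomorphism over the base, equivariant in the case of $V$, there are bijections $X\leftrightarrow V$ between*

1. *smooth del Pezzo fibrations with non-rational central fibre, and fibrations of type I;*
2. *singular del Pezzo fibrations with only nodes and with non-rational central fibre, and fibrations of type II.*

*Here $V_\eta$ is the base change of $X_\eta$, with its Galois action. The only cases are the following.*

| type | $d$ | $n=n_d$ | weights $a_i$ of the $x_i$ | $f(x)$ |
|---|---|---|---|---|
| I | 1 | 6 | $1,2,3$ | $x_2^3+\alpha x_1^4x_2+\beta x_1^6-x_3^2$ |
| I | 2 | 4 | $1,1,2$ | $q_4(x_1,x_2)-x_3^2$ |
| I | 3 | 3 | $1,1,1$ | $q_3(x_1,x_2,x_3)$ |
| II | 4 | 2 | $1,1,1,1$ | two quadrics $(f_1,f_2)$ |

*In $\mathbb P(a,1)$, the fibre $F$ is the cone $f(x)=0$ over $C$. The fibre $E$ is $f+v^n=0$ for $d\le3$ and $f_1+v^2=f_2=0$ for $d=4$, with action $v\mapsto\zeta v$. For $d=4$ it has two $G$-conic bundle structures.*

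### Previous work and what is new

The correspondence is due to Loginov [L], and is recalled in [BL]. I know of no other proof. His proof makes a weighted blow-up chosen case by case, a normalized base change and a divisorial contraction. It identifies $E$ using the classification in [DI]. One case also needs an analytic small resolution and a flop. The converse retraces these steps.

Two things are new here.

- **The proof.** One substitution and one Jacobian computation replace all of these operations. The converse and the independence of choices are proved in full.
- **The nodal case of degree one.** Theorem 3.4 of [L] also lists a case $(d,n)=(1,4)$, where $V$ may be weak and analytic. We show that this case is empty on both sides, so both theorems of [L] follow as stated. If $\rho^{\mu_2}$ is read as $\rho^{\mu_4}$ in that case, the asserted correspondence fails (§5).

Rescaling coordinates by powers of a uniformizer is a classical device. It occurs in Pinkham's "sweeping out the cone" [Pi] and in the work of Corti [Co] and Kollár [Ko] on integral models. Bright [Br, §3] uses it for cubic surfaces that reduce to a cone.

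Like [L], we start from the known fact that $F$ is an elliptic cone. A short direct proof is in the appendix. Otherwise we use only textbook results.

## 2. The substitution

Let $L$ be a line bundle of degree $d\geq1$ on an elliptic curve $C$, and put
$$S=S(C,L)=\bigoplus_{m\ge0}H^0(C,L^m).$$
The cone $\operatorname{Spec}S$ is smooth away from its vertex, and its minimal resolution is the total space of $L^{-1}$. For $d\le4$ we have the classical presentation $S=\mathbb C[x]/(f)$, with weights and relations as in the table (see [KM, 4.57]).

In this section $d\le4$ and $n=n_d$. Thus $f$ is a column of $r$ forms of degree $n$, where $r=1$ or $2$, and
$$0<a_i<n,\qquad \sum a_i=rn.$$

Let $u,v$ have weight one. Given any column $g$ of $r$ forms of degree $n$ in $R[x,u]$, put
$$
\begin{aligned}
\Phi&=f(x)+t\,g(x,u), & A&=R[x,u]/(\Phi), & X(f,g)&=\operatorname{Proj}A,\\
\Psi&=f(x)+s^n g(x,v/s), & A'&=R'[x,v]/(\Psi), & V(f,g)&=\operatorname{Proj}A'.
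\end{aligned}
$$
The entries of $\Psi$ are polynomials because $tu^j=s^{n-j}v^j$.

Let $G$ fix $x$ and multiply both $s$ and $v$ by $\zeta$. Then $u=v/s$ is invariant. The invariants in the ideal $(s,v)$ are spanned over $R$ by the monomials
$$s^kv^jx^\alpha=s^{k+j}u^jx^\alpha \tag{1}$$
in which $k+j$ is a positive multiple of $n$. Therefore:

> $(2)$ The columns $\Psi$ are exactly the $G$-invariant columns of forms of degree $n$ that are congruent to $f$ modulo $(s,v)$.

Write $X=X(f,g)$ and $V=V(f,g)$. Let $c\in\mathbb C^r$ be the coefficient of $u^n$ in $g$ modulo $t$. The central fibres are
$$F=\{f(x)=0\},\qquad E=\{f(x)+cv^n=0\}.$$
The cone $F$ is non-rational, and its only singular point is the vertex $p=(0:\dots:0:1)$.

The sequences $(t,\Phi)$ and $(s,v,\Psi)$ are regular, so $A$ and $A'$ are complete intersections, flat over their bases. The singular points of $\mathbb P(a,1)$ are the coordinate points of weight greater than one. They lie on neither $F$ nor $E$, so by properness $X$ and $V$ avoid them. The usual adjunction and cohomology formulas for weighted complete intersections [Do] now give $-K=\mathcal O(1)$ on both, and identify $A$ and $A'$ with their anticanonical rings.

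By construction, $A$ and $A'$ are subrings of the same ring
$$A\otimes_R R'[1/s]=A'[1/s]. \tag{3}$$
In particular, $V_\eta$ is the base change of $X_\eta$ with its Galois action.

**Lemma 1.** *The threefold $X$ is smooth or has a node at $p$ if and only if $E$ is smooth. In that case $X\setminus\{p\}$ is smooth, $E$ is as described in the Theorem, and:*

- *for $d\le3$, $X$ is smooth at $p$ and the action on $V$ satisfies the conditions of type I;*
- *for $d=4$, $X$ has a node at $p$ and the action on $V$ satisfies the conditions of type II.*

*Proof.* Work in the chart $u=1$, with $\mathfrak m=(x,t)$.

*Case $c=0$.* Then $E\cong F$ is singular, and the entries of $\Phi$ lie in $\mathfrak m^2$. For $d=4$, the embedding dimension of $X$ at $p$ is $5$. For $d\le3$, the quadratic part of $\Phi$ is $t\ell$ or $t\ell-x_3^2$ with $\ell$ linear, so it has rank at most $3$. Thus $p$ is neither a smooth point nor a node.

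*Case $c\ne0$, $d\le3$.* The equation $\Phi$ has linear part $ct$, so $X$ is smooth at $p$. Since $f$ has no critical point other than the origin, neither does $f+cv^n$. Hence $E$ is smooth. Rescaling $v$ makes $c=1$.

*Case $c\neq0$, $d=4$.* A linear change of the two equations makes $c=(1,0)$. On the smooth fourfold germ $\Phi_1=0$, the $x_i$ are local coordinates and $t=-f_1/g_1\in\mathfrak m^2$. Since $g_2\in\mathfrak m$, we have $\Phi_2\equiv f_2 \pmod{\mathfrak m^3}$ there. So $p$ is singular, and it is a node exactly when the quadric $Q=\{f_2=0\}\subset\mathbb P^3$ is smooth. The surface $E=\{f_1+v^2=f_2=0\}$ is the double cover of $Q$ branched along the smooth curve $C$. It too is smooth exactly when $Q$ is.

Now suppose $E$ is smooth. Then $V$ is smooth over $R'$, so $X_\eta$ is smooth by (3). Since $F\setminus\{p\}$ is smooth, so is $X\setminus\{p\}$.

The group $G$ fixes $C=\{s=v=0\}$ and acts on its conormal bundle by scalars. On the chart $v=1$ it acts by $x_i\mapsto\zeta^{-a_i}x_i$. Since $0<a_i<n$, it fixes only the origin of this chart, which is not on $E$. So $C$ is the whole fixed locus.

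Finally, $E/G=\mathbb P(a)$ for $d\le3$, and $E/G=Q\cong\mathbb P^1\times\mathbb P^1$ for $d=4$. Thus $\rho^G(E)=\operatorname{rk}\operatorname{Cl}(E/G)$ is $1$ or $2$ respectively. The rulings of $Q$ give the two conic bundles. ∎

Call $(f,g)$ *admissible* if the equivalent conditions of Lemma 1 hold.

**Lemma 2.** *Let $(f,g)$ and $(\tilde f,\tilde g)$ be admissible, with associated threefolds $X,V$ and $\tilde X,\tilde V$.*

(a) *$X$ is a del Pezzo fibration if and only if $V$ is a $G$-del Pezzo fibration.*

(b) *$X\cong\tilde X$ over $R$ if and only if $V\cong\tilde V$ equivariantly over $R'$.*

*Proof.* (a) Only the factoriality and Picard rank conditions remain to be compared. They say that $\operatorname{Cl}X$, respectively $(\operatorname{Cl}V)^G$, has rank one. The central fibres are prime principal divisors, so these groups are $\operatorname{Pic}X_\eta$ and $(\operatorname{Pic}V_\eta)^G$. Their ranks agree because $X_\eta=V_\eta/G$.

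(b) We show that each of the subrings $A$, $A'$ of (3) determines the other.

An isomorphism $X\cong\tilde X$ identifies the anticanonical rings $A$ and $\tilde A$. The subring $S\subset A/tA=S[u]$ is intrinsic: $S_m$ consists of the sections of $-mK_F$ that vanish to order at least $m$ along the exceptional curve of the minimal resolution of $F$. Hence
$$\tilde x_i=P_i(x)+t\,Q_i(x,u)$$
for some forms $P_i,Q_i$ of degree $a_i<n$, while $\tilde u$ is a form of degree one. It follows that $\tilde x_i$ and $\tilde v=s\tilde u$ lie in $A'$. So $\tilde A'\subset A'$, and equality holds by symmetry. Both actions of $G$ come from the Galois action on (3), so they agree.

Conversely, an equivariant isomorphism $V\cong\tilde V$ preserves the fixed curve $C$. Choose an isomorphism between the two anticanonical bundles $\mathcal O(1)$. It is equivariant over $C$, where both actions are trivial. Its average over $G$ differs from it by a factor in $1+sR'$, and so is an equivariant isomorphism. Thus we may identify $A'$ and $\tilde A'$ equivariantly.

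Now $\tilde x_i$ is an $R$-linear combination of monomials (1) with $k+j\equiv0\pmod n$, and $\tilde v$ is such a combination with $k+j\equiv1\pmod n$. So $\tilde x_i$ and $\tilde u=\tilde v/s$ lie in $A$. By symmetry, $\tilde A=A$. ∎

It remains to show that every $X$ and every $V$ in the Theorem has equations of this form. We use the following standard version of Nakayama's lemma.

**Lemma 3.** *Let $P$ be a weighted polynomial ring over $R$ or $R'$, and let $M$ be a non-negatively graded $P$-algebra whose graded pieces are finite over the base. Let $y$ be a sequence of homogeneous non-units of $P$ that is regular on $M$. Suppose that $P/yP\to M/yM$ is surjective with kernel $(f)$. Then $P\to M$ is surjective, $f$ lifts to its kernel $I$, and any homogeneous lift of $f$ to $I$ generates $I$.*

*Proof.* The graded Nakayama lemma gives surjectivity. Since $y$ is regular on $M$, the sequence $0\to I\to P\to M\to0$ stays exact modulo $y$. So $I/yI=(f)$, and Nakayama's lemma applies again. ∎

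## 3. Equations for $X$

Let $X$ be a del Pezzo fibration of degree $d$ with at worst nodes and with $F$ non-rational. Then $F$ is an elliptic cone (see the appendix):
$$\bigoplus_{m\ge0}H^0(F,-mK_F)=S[u],\qquad S=S(C,L),\quad\deg L=d. \tag{4}$$
The embedding dimension of $F$ at its vertex is at least $\dim S_1=d$. That of $X$ is at most $4$. Hence $d\le4$.

Put $A=\bigoplus H^0(X,-mK_X)$. The inclusion $A/tA\subset S[u]$ is an equality, because Riemann–Roch on $X_\eta$ and on $C$ gives
$$\operatorname{rk}A_m=1+d\,m(m+1)/2=\dim S[u]_m.$$
Lift the generators $x,u$ to $A$ and apply Lemma 3 with $y=t$. We get $A=R[x,u]/(f+tg)$ for some $g$. Thus $X=X(f,g)$, and $(f,g)$ is admissible by Lemma 1.

## 4. Equations for $V$

Let $V$ have type I or II. For now $n\geq2$ and $d$ are arbitrary.

**Step 1: in type II we have $d\ge4$.** Let $\iota\in G$ be the involution. Since $\operatorname{Pic}E$ has rank $10-d$ and its $\iota$-invariant part has rank $2$, the Lefschetz formula gives
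$$\chi_{\rm top}(E^\iota)=2+2-(8-d)=d-4.$$
The fixed locus $E^\iota$ is smooth and contains $C$, and $C^2=-K_E\cdot C>0$. Any other fixed curve is disjoint from $C$. It has negative square by the Hodge index theorem, so it is rational by adjunction. Therefore $\chi_{\rm top}(E^\iota)\ge0$. This step works equally well for a weak del Pezzo surface $E$.

**Step 2: $C\sim-K_E$.** In type I we have $C\equiv-\lambda K_E$ with $\lambda>0$, and adjunction gives $\lambda=1$.

In type II, $-K_E$ is very ample by Step 1. In the anticanonical embedding, $C$ lies in an eigenspace of $\iota$, hence in a hyperplane. So $-K_E-C$ is effective. By Riemann–Roch, $K_E+C$ is effective too. Hence $K_E+C\sim0$.

**Step 3: coordinates.** Put $A'=\bigoplus H^0(V,-mK_V)$ and $S=S(C,-K_E|_C)$. Twist the natural action of $G$ on $-K_V$ by a character so that it becomes trivial over $C$. Then $G$ acts trivially on $S$.

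By Kodaira vanishing, $H^1(E,-mK_E)=0$ for all $m\ge0$. So $A'/sA'$ is the anticanonical ring of $E$, and we can choose an eigenvector $v\in A'_1$ that cuts out $C$ on $E$. The sequence $s,v$ is regular, and the same vanishing gives
$$A'/(s,v)=S.$$
Lift minimal homogeneous generators of $S$ to invariant elements $x_i\in A'$, with $x_1$ of degree one. At a general point of $C$, the functions $s$ and $v/x_1$ span the conormal space. So $(*)$ says that $v$ has the same character as $s$.

**Step 4: $d\le4$, and $n=2$ if $d=4$.** Suppose $d\ge4$. Then $x_1,\dots,x_d,v$ embed $E$ in $\mathbb P^d$ as a surface of degree $d$. The projection $(x_1:\dots:x_d)$ is constant on $G$-orbits. Since $E$ is not a cone, the image is a nondegenerate surface in $\mathbb P^{d-1}$, and so has degree at least $d-2$. Hence $d\ge n(d-2)$, which forces $d=4$ and $n=2$.

Lemma 3 with $y=(s,v)$ now gives $A'=R'[x,v]/(\Psi)$, where $\Psi$ has degree $n_d$ and $\Psi\equiv f$ modulo $(s,v)$. Averaging over $G$, we may take $\Psi$ to be invariant.

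**Step 5: $n=n_d$.** Only $d\le3$ remains. By Step 1, $V$ then has type I, so $G$ has no fixed point on $E\setminus C$. In particular $(0:0:0:1)\notin E$. Thus $v^{n_d}$ occurs in $\Psi$ modulo $s$, and $n$ divides $n_d$.

If $1<n<n_d$, the table shows that $n=a_i$ for some $i$. Then $G$ fixes pointwise the weighted coordinate line with coordinates $x_i,v$. This line meets the ample divisor $E$. It does not meet $C$, because $C$ avoids the coordinate point of $x_i$. This gives a fixed point on $E\setminus C$, a contradiction.

By (2), we conclude that $V=V(f,g)$ for some $g$. The pair $(f,g)$ is admissible because $E$ is smooth.

**Proof of the Theorem.** By §§3–4, every fibration on either side comes from an admissible pair. By Lemma 2, the rule
$$X(f,g)\longleftrightarrow V(f,g)$$
is a well-defined bijection on isomorphism classes of these fibrations. By Lemma 1, it matches smooth $X$ with type I and nodal $X$ with type II, and the central fibres are as stated. ∎

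*Remark.* This is the same bijection as in [L]. Both constructions give the same $V_\eta$, and a del Pezzo surface of degree at most four has at most one model over $R'$ with smooth del Pezzo central fibre [Pa]. The proof above does not use this fact.

## 5. The nodal case of degree one

The case $(d,n)=(1,4)$ of [L, Theorem 3.4] is empty on both sides. There is no nodal $X$ of degree one with non-rational central fibre, by §3 and Lemma 1. There is no corresponding $V$, even weak or analytic, by Step 1 of §4, which concerns only the surface $E$.

One might read the condition $\rho^{\mu_2}(E)=2$ in that case as $\rho^{\mu_4}(E)=2$. Fibrations $V$ satisfying this modified condition do exist, so they cannot be in bijection with nodal fibrations of degree one.

For an example, take $R=\mathbb C[t]_{(t)}$, $t=s^4$ and weights $(1,2,3,1)$, and put
$$V:\quad x_3^2=x_2^3+x_1^6+(1-s^4)(v^4x_2+s^2v^6),\qquad \sigma(s,v)=(is,iv).$$
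The central fibre $E=\{x_3^2=x_2^3+x_1^6+v^4x_2\}$ is smooth, and $(*)$ holds with $C=\{s=v=0\}$. The $(-1)$-curves $x_2=0$, $x_3=\pm x_1^3$ are invariant. Outside $C$, the elements $\sigma,\sigma^2,\sigma^3$ have $1,3,1$ fixed points respectively. The Lefschetz formula gives
$$2+\rho^{\mu_4}(E)=\tfrac14(11+1+3+1)=4.$$

Substituting $v=su$ gives
$$X:\quad x_3^2=x_2^3+x_1^6+t(1-t)(u^4x_2+tu^6).$$
At the point $t=1$, this equation is admissible with respect to the uniformizer $1-t$. Specialization at that point embeds $\operatorname{Pic}X_\eta$ in the $\mu_6$-invariant Picard group of the smooth surface in Lemma 1, which has rank one. Thus $(\operatorname{Pic}V_\eta)^{\mu_4}$ has rank one, and $V$ is a $\mu_4$-del Pezzo fibration.

At the vertex over $t=0$, the equation of $X$ has quadratic part $x_3^2-t(x_2+t)$. This has rank three, so the singularity is not a node.

## Appendix. The central fibre is an elliptic cone

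Statement (4) follows from results of Kawamata [Ka], Reid [Re] and Hidaka–Watanabe [HW], and [L] quotes it from these sources. For completeness we give a direct proof, by the standard vanishing and connectedness argument.

*The fibre is integral.* Each component of $F$ is $\mathbb Q$-Cartier and trivial on $X_\eta$. It is therefore numerically trivial, because $\rho(X/R)=1$. Since $F$ is connected, $F=mD$ with $D$ prime. The local class group of a node is torsion-free, so $D$ is Cartier. The polynomial $j\mapsto\chi(\mathcal O_D(-jD))$ is periodic, hence constant. Thus
$$1=\chi(\mathcal O_F)=\sum_{j=0}^{m-1}\chi(\mathcal O_D(-jD))=m\,\chi(\mathcal O_D).$$
So $F$ is an integral Gorenstein surface.

*The fibre is normal.* Let $T$ be the minimal resolution of the normalization of $F$, and let $H$ be the pullback of $-K_F$. Then $H$ is nef and big, and $K_T+\Delta\sim-H$ for an integral divisor $\Delta$ that pushes forward to the conductor divisor. By minimality and the negativity lemma, $\Delta\ge0$.

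So $T$ has negative Kodaira dimension. Being non-rational, it has a ruling $q:T\to C$ over a curve of genus $\gamma\ge1$. Let $\ell$ be a general fibre.

Kawamata–Viehweg vanishing gives $H^1(T,\mathcal O(-\Delta))=0$. Hence $\Delta$ is connected, and $H^1(\mathcal O_C)\subset H^1(\mathcal O_T)$ injects into $H^1(\mathcal O_\Delta)$. In particular, $\Delta$ dominates $C$. Since $H\cdot\ell+\Delta\cdot\ell=2$, both terms equal one. So $\Delta=\Sigma+\Delta'$ with $\Sigma$ a section and $\Delta'$ vertical. Adjunction gives
$$0\le2\gamma-2=-H\cdot\Sigma-\Delta'\cdot\Sigma\le0.$$
Thus $\gamma=1$ and $H\cdot\Sigma=0$, and $\Delta'=0$ by connectedness. Since $\Sigma$ is contracted, the conductor divisor is zero. By Serre's criterion, $F$ is normal.

*The fibre is a cone.* Suppose $q$ has a reducible fibre. Its component $e$ meeting $\Sigma$ satisfies $e^2<0$ and $K_T\cdot e=-1-H\cdot e$. It is therefore a $(-1)$-curve with $H\cdot e=0$, contrary to minimality.

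So $q$ is a $\mathbb P^1$-bundle, and $H\sim\Sigma+q^*L$ with $\deg L=H\cdot(H-\Sigma)=d$. Restriction to $\Sigma$ gives an exact sequence
$$0\to L\to q_*\mathcal O(H)\to\mathcal O_C\to0.$$
It splits because $H^1(C,L)=0$. Hence
$$\bigoplus_m H^0(F,-mK_F)=\bigoplus_m H^0\bigl(C,\operatorname{Sym}^m(L\oplus\mathcal O_C)\bigr)=S(C,L)[u],$$
which is (4). ∎
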